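\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cm}{\mathcal M}
\newcommand{\md}{\mathcal M^{\mathrm d}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cu}{\mathcal A^{\mathrm{cube}}}
\newcommand{\cd}{\mathcal D}
\newcommand{\cs}{\mathcal S}
\newcommand{\cf}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
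\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Muckenhoupt's theorem for Riesz, Bessel and analytic capacities:
weighted maximal inequalities and the rigidity of Hausdorff content
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 28A12, 30C85, 31B15, 31C15.\endgraf
{\it Key words and phrases}. Choquet integral, Riesz capacity, analytic capacity,
Muckenhoupt weight, two-weight inequality, reverse H\"older inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{abstract}
Let $C$ be a capacity on $\rn$ and let $\cm_C$ be the maximal operator formed from
Choquet averages over cubes. For $p\in(1,\infty)$, we determine all weights $w$ such that
\[
\int_\rn(\cm_Cf)^p\,w\,dC\le K\int_\rn|f|^pw\,dC
\]
when $C$ is a Riesz, Bessel or Sobolev capacity, or analytic capacity. More generally, the
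result covers a class of doubling capacities defined by a covering property. The answer was
previously known for measures and for Hausdorff content. The necessary and sufficient
condition is an $A_p$ condition over all bounded open sets. We also characterize the
two-weight inequality, and the weak-type inequality for $p\in[1,\infty)$.

We then prove that, within this class, the usual $A_p$ condition over cubes is sufficient
if and only if $C$ is comparable to a Hausdorff content. The new weights always satisfy a
reverse H\"older inequality, but for Riesz and analytic capacities their classes are neither
left-open nor closed under duality. As applications, we describe the weights of the
classical Riesz capacities by a pointwise bound involving one potential, and we
characterize the weights for the ordinary Hardy--Littlewood operator on Choquet spaces.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

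In this paper a \emph{capacity} is a monotone, countably subadditive function $C$ from the
subsets of $\rn$ to $[0,\infty]$ with $C(\emptyset)=0$. Outer measures and the Hausdorff
contents $\mathcal H^\delta_\infty$, $\delta\in(0,n]$, are capacities. The examples on
which potential theory rests have the form
\[
C_{k,s}(E):=\inf\left\{\|\varphi\|_{L^s(\rn)}^s:\ \varphi\ge0,\ k*\varphi\ge1
\text{ on }E\right\},\qquad s\in(1,\infty).
\]
The kernel $k(x)=|x|^{\alpha-n}$, with $0<\alpha s<n$, gives the \emph{Riesz capacities}.
The Bessel kernel $G_\alpha$, with $0<\alpha s\le n$, gives the \emph{Bessel capacities}.
Up to constants these include the Newtonian and the Sobolev capacities; see \cite{AH}.
In the plane there is also \emph{analytic capacity} $\gamma$. We regard it as a capacity
in the above sense by taking $C(E)$ to be the infimum of $\sum_j\gamma(U_j)$ over
countable open covers of $E$. By X.~Tolsa's semiadditivity theorem \cite{To03}, this
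changes $\gamma$ on open sets by at most an absolute factor.

The \emph{Choquet integral} of an arbitrary function $f\ge0$ over a set $E$ is
\[
\int_Ef\,dC:=\int_0^\infty C(\{x\in E:\ f(x)>t\})\,dt.
\]
By a cube we mean a translate of $(0,\ell]^n$, and we put
\[
\av fQ:=\frac1{C(Q)}\int_Q|f|\,dC,\qquad \cm_Cf(x):=\sup_{Q\ni x}\av fQ .
\]
A statement holds \emph{quasi-everywhere} (q.e.) if it holds outside a set of capacity
zero. A \emph{weight} is a function $w:\rn\to(0,\infty)$ such that $w_C(E):=\int_Ew\,dC$
is finite for bounded $E$. Functions which are positive and finite only q.e.\ are tacitly
redefined on a null set. We ask for which weights one has, for all $f$,
\begin{equation}\label{strong}
\int_\rn(\cm_Cf)^p\,w\,dC\le K\int_\rn|f|^pw\,dC,
\end{equation}
or
\begin{equation}\label{weak}
w_C(\{\cm_Cf>t\})\le\frac K{t^p}\int_\rn|f|^pw\,dC,\qquad\forall\,t\in(0,\infty).
\end{equation}

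There is an obvious candidate. For $p\in(1,\infty)$, write $w\in\cu_p(C)$ if
\[
\sup_Q\ \av wQ\,\av{w^{-1/(p-1)}}Q^{p-1}<\infty,
\]
and write $w\in\cu_1(C)$ if $\cm_Cw\le Kw$ q.e. For Lebesgue measure, B.~Muckenhoupt
\cite{Mu} proved that this condition characterizes \eqref{strong} when $p>1$ and
\eqref{weak} when $p\ge1$. R.~R.~Coifman and C.~Fefferman \cite{CF} based the theory on
the reverse H\"older inequality, and E.~T.~Sawyer \cite{Sa} solved the two-weight problem.
Recently L.~Huang, Y.~Zhang and C.~Zhuo \cite{HZZ} showed that Muckenhoupt's
characterization remains true for $C=\mathcal H^\delta_\infty$, together with the reverse
H\"older inequality, left-openness and Jones' factorization; see also \cite{HZZ2}.

For the capacities of potential theory, the unweighted inequalities are known.
D.~R.~Adams \cite{Ad2} proved a weak-type estimate for Newtonian capacity, and
Y.-W.~B.~Chen, K.~H.~Ooi and D.~Spector \cite{COS} treated all Riesz capacities. To our
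knowledge, the weights have not been characterized for any of them. The method of
\cite{HZZ} is not available here. It uses the almost additivity of the integral over cubes
that obey a packing condition, and R.~Basak, Y.-W.~B.~Chen, P.~Roychowdhury and D.~Spector
\cite{BCRS} proved that an outer capacity has this property only if it is comparable to a
Hausdorff content. We shall see that the obstruction is not merely one of method: the
characterization itself becomes false.

Our first purpose is to find the correct characterization. We work with the following
class of capacities.

\begin{defn}\label{def-adm}
A capacity $C$ is \emph{admissible} if there is a constant $\kappa\ge1$ such that
\begin{enumerate}
\item[(C1)] $0<C(2Q)\le\kappa\,C(Q)<\infty$ for every cube $Q$;
\item[(C2)] $C(E)\le\kappa\sup_QC(E\cap Q)$ for every set $E$;
\item[(C3)] for every bounded set $E$ and every $\lambda>C(E)$, there is an at most
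countable cover of $E$ by cubes $R_i$ with
\[
C\Big(\bigcup_i3R_i\Big)+\sum_iC(E\cap R_i)\le\kappa\lambda .
\]
\end{enumerate}
\end{defn}

The essential requirement is (C3). It asks for cubes which are small enough not to
increase the capacity of $E$ by much, and large enough for the pieces of $E$ to add up.
It gives no bound on $\sum_iC(R_i)$. Doubling measures, Hausdorff contents, Riesz
capacities, Bessel capacities and analytic capacity are all admissible; see Proposition
\ref{prop-ex}.

For a set $E$, let $\cm_{C,E}f:=\sup_{Q\subset E}\av fQ\one_Q$. Given $p\in(1,\infty)$, we
say that a weight $w$ belongs to $\ca_p(C)$ if
\begin{equation}\label{Ap}
[w]_{\ca_p(C)}:=\sup_U\frac1{C(U)}\int_U
\left[\cm_{C,U}\big(w^{-1/(p-1)}\big)\right]^{p-1}w\,dC<\infty,
\end{equation}
where $U$ runs over the nonempty bounded open sets. The main result is the following.

\begin{thm}\label{thm-main}
Let $C$ be admissible, $p\in(1,\infty)$ and $w$ a weight. Then the following are
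equivalent:
\begin{enumerate}
\item[\rm(i)] $w\in\ca_p(C)$;
\item[\rm(ii)] there is a constant $K$ such that \eqref{strong} holds for every $f$.
\end{enumerate}
\end{thm}

We deduce it from a solution of the two-weight problem.

\begin{thm}\label{thm-two}
Let $C$ be admissible, $p\in(1,\infty)$, let $u,v$ be weights, and put
$\sigma:=v^{-1/(p-1)}$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a constant $K$ such that
$\int_\rn(\cm_Cf)^pu\,dC\le K\int_\rn|f|^pv\,dC$ for every $f$;
\item[\rm(ii)] there is a constant $K$ such that, for all cubes $Q$ and all bounded open
sets $U$,
\begin{align}
\int_Q(\cm_{C,Q}\sigma)^p\,u\,dC&\le K\sigma_C(Q)<\infty,\label{T1}\\
\int_U\big[\cm_{C,U}(v^{-1/p})\big]^p\,u\,dC&\le K\,C(U).\label{T2}
\end{align}
\end{enumerate}
The least constants in {\rm(i)} and {\rm(ii)} are comparable, within factors depending
only on $n$, $p$ and $\kappa$.
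\end{thm}

For the weak type, one must add to the condition on cubes a property that is automatic for
measures: an upper bound for the averages of $w$ passes from cubes to their union.

\begin{thm}\label{thm-weak}
Let $C$ be admissible, $p\in[1,\infty)$ and $w$ a weight. Then \eqref{weak} holds for
some $K$ and every $f$ if and only if $w\in\cu_p(C)$ and there is a constant $K$ such
that, for every nonempty family $\cf$ of cubes,
\begin{equation}\label{union}
w_C\Big(\bigcup_{Q\in\cf}Q\Big)\le K\Big(\sup_{Q\in\cf}\av wQ\Big)\,
C\Big(\bigcup_{Q\in\cf}Q\Big).
\end{equation}
\end{thm}

Our second purpose is to find out how much of the classical structure survives. The
reverse H\"older inequality does.

\begin{thm}[Reverse H\"older inequality]\label{thm-rh}
Let $C$ be admissible, $p\in(1,\infty)$ and $w\in\ca_p(C)$. Then there is $r>1$ such that
$w^r\in\ca_{1+r(p-1)}(C)$. Moreover, $\av{w^r}Q^{1/r}\le K\av wQ$ for some $K$ and all
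cubes $Q$.
\end{thm}

By contrast, the sufficiency of cubes and the duality between $p$ and $p':=p/(p-1)$ each
single out the Hausdorff contents. Let
\[
H_C(E):=\inf\Big\{\sum_iC(Q_i):\ E\subset\bigcup_iQ_i\Big\}
\]
be the content induced by $C$, the covers being at most countable. Clearly $C\le H_C$.

\begin{thm}[Rigidity]\label{thm-rigid}
Let $C$ be admissible and $p\in(1,\infty)$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a constant $K$ such that $H_C(E)\le K\,C(E)$ for all bounded sets
$E$;
\item[\rm(ii)] $\ca_p(C)=\cu_p(C)$;
\item[\rm(iii)] $w^{1-p}\in\ca_p(C)$ whenever $w\in\ca_{p'}(C)$;
\item[\rm(iv)] $\cu_1(C)\subset\ca_p(C)$.
\end{enumerate}
\end{thm}

\begin{rem}
Lebesgue measure and $\mathcal H^\delta_\infty$ satisfy (i). Hence Theorems \ref{thm-main}
and \ref{thm-rigid} contain the strong-type characterizations of \cite{Mu} and \cite{HZZ},
and they identify all admissible capacities to which those statements extend.
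\end{rem}

For specific capacities the failure goes further.

\begin{prop}\label{prop-fail}
Let $C$ be a Riesz capacity or analytic capacity. There is a weight $\omega\in\cu_1(C)$
such that
\begin{enumerate}
\item[\rm(i)] \eqref{weak} fails for $w=\omega$ and every $p\in[1,\infty)$;
\item[\rm(ii)] for every $p\in(1,\infty)$, the weight $\omega^{1-p}$ belongs to
$\ca_p(C)$, but to no class $\cu_q(C)$ or $\ca_q(C)$ with $q\in(1,p)$.
\end{enumerate}
\end{prop}

Part (ii) shows that Theorem \ref{thm-main} cannot be proved by lowering $p$ and
interpolating. Instead, we apply (C3) to the level sets of $|f|^pv$. On each dyadic cube
this splits $f$ into two parts. One is bounded by a multiple of $v^{-1/p}$ and is handled
by \eqref{T2}. The other is controlled by an additive set function, and a stopping time
argument reduces it to \eqref{T1}. No linearity, sublinearity or duality of the Choquet
integral is used.

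Several ideas are borrowed. Condition (C3) is modelled on properties (a) and (b) in the
First Main Lemma of Tolsa \cite{To03}, and it is related to H.~Aikawa's quasiadditivity
over Whitney cubes \cite{Ai}. Condition \eqref{T1} is Sawyer's. For Lebesgue measure and a
single cube, the integrand in \eqref{Ap} is a scalar form of an auxiliary function of
M.~Christ and M.~Goldberg \cite{CG}. We also use F.~W.~Gehring's differential inequality
\cite{Ge}, the construction of $A_1$ weights by R.~R.~Coifman and R.~Rochberg \cite{CR},
and the iteration of J.~L.~Rubio de Francia \cite{Ru}.

Section \ref{s2} verifies admissibility and develops the two main tools. Theorems
\ref{thm-main}, \ref{thm-two} and \ref{thm-weak} are proved in Section \ref{s3}, and the
structural results in Section \ref{s4}. Section \ref{s5} contains two applications.
Theorem \ref{thm-pot} replaces the open sets in \eqref{Ap} by a single potential when $C$
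is a classical Riesz capacity. Theorem \ref{thm-hl} characterizes the weights for the
ordinary Hardy--Littlewood operator on Choquet spaces.

We write $\ell(Q)$ for the side length of $Q$, $x_Q$ for its center, $tQ$ for its
concentric dilate, and $\cd(Q)$ for the family of its dyadic subcubes, including $Q$.
The notation $a\ls b$ means $a\le Kb$, where $K$ depends only on the capacity, the
exponents and the constants in the hypotheses at hand; $a\sim b$ means $a\ls b\ls a$.
The total variation of a measure $\mu$ is $\|\mu\|$. Empty suprema are $0$, and
$0\cdot\infty=0$.

\section{Preliminaries and Fundamental Tools}\label{s2}

\subsection{Choquet Integrals and Admissible Capacities}

Countable subadditivity, applied to level sets, gives for any capacity and any $f_j\ge0$
\begin{equation}\label{sup}
\int\sup_jf_j\,dC\le\sum_j\int f_j\,dC .
\end{equation}
In particular, $E\mapsto\int_Ef\,dC$ is countably subadditive. Since
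$ab\le\max\{a^p,b^{p'}\}$, \eqref{sup} also yields H\"older's inequality with an extra
factor $2$. Two applications of it show that, for $w:\rn\to(0,\infty)$,
\begin{equation}\label{jensen}
\av wQ^{-1}\ls\av{w^{-1/p}}Q^p\ls\av{w^{-1/(p-1)}}Q^{p-1}.
\end{equation}
We often use $\int f\,dC\sim\sum_{k\in\zz}2^kC(\{f>2^k\})$. We also use Kolmogorov's
inequality: if $\theta\in(0,1)$ and $C(\{g>t\})\le A/t$ for all $t>0$, then
\begin{equation}\label{kolm}
\int_Eg^\theta\,dC\le\int_0^\infty\min\{C(E),At^{-1/\theta}\}\,dt
\ls A^\theta C(E)^{1-\theta}.
\end{equation}

Recall that an open set $\Omega\ne\rn$ is the disjoint union of its \emph{Whitney cubes}
$R$. These can be chosen so that the cubes $3R$ lie in $\Omega$ and have bounded overlap,
and $\dist(y,\Omega^c)\sim\ell(R)$ for $y\in3R$.

\begin{prop}\label{prop-ex}
The following capacities are admissible: the outer measure of a nonzero doubling Radon
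measure, the Hausdorff contents $\mathcal H^\delta_\infty$, the Riesz capacities, the
Bessel capacities, and analytic capacity.
\end{prop}

\begin{proof}
For a measure, (C1) and (C2) are standard. For (C3), take the Whitney cubes of a bounded
open set containing $E$ whose measure is less than $\lambda$.

The other examples are translation invariant, and $C(Q)$ is a positive finite number which
tends to infinity with $\ell(Q)$. Since $2Q$ is a union of $2^n$ translates of $Q$, (C1)
holds. For these examples (C2) follows from (C3). Indeed, let
$\lambda>\sup_QC(E\cap Q)$, and tile $\rn$ by a grid of congruent cubes $T$ with
$C(T)>\kappa\lambda$. Apply (C3) to the part of $E$ in finitely many tiles. Each $R_i$ is
smaller than a tile, and so meets at most $2^n$ tiles. As the finite set of tiles is
arbitrary, $C(E)\le\sum_TC(E\cap T)\le2^n\kappa\lambda$.

It remains to verify (C3), which is unaffected by passing to a comparable capacity. For
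$\mathcal H^\delta_\infty$, any cover with $\sum_i\ell(R_i)^\delta<\lambda$ will do.

\emph{Riesz and Bessel capacities.} The kernel
$k(x):=\min\{|x|^{\alpha-n},|x|^{-n-1}\}$ satisfies
$G_\alpha\ls k\ls G_\alpha+G_\alpha*(1+|\cdot|)^{-n-1}$. By Young's inequality, the Bessel
capacity is therefore comparable to $C_{k,s}$. So in both cases we may assume that
$C=C_{k,s}$, where $k$ is radially decreasing and $k(x)\ls k(2x)$.

Choose $\varphi\ge0$ with $\|\varphi\|_s^s<\lambda$ and $k*\varphi\ge1$ on $E$. For a small
constant $\eta\in(0,1)$, the set $\Omega:=\{k*\varphi>\eta\}$ is open, contains $E$, and
has $C(\Omega)\le\eta^{-s}\lambda$. Let $R$ be a Whitney cube of $\Omega$, and let
$z\notin\Omega$ be a point nearest to $R$. For $x\in R$ and $y\notin3R$ we have
$|z-y|\ls|x-y|$, so that
\[
k*(\varphi\one_{(3R)^c})(x)\ls k*\varphi(z)\le\eta .
\]
If $\eta$ is small enough, it follows that $k*(\varphi\one_{3R})\ge1/2$ on $E\cap R$. Hence
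$C(E\cap R)\le2^s\int_{3R}\varphi^s\,dx$, and summing over $R$ gives (C3).

\emph{Analytic capacity.} For a finite complex measure $\nu$, let
$\mathcal K\nu(z):=\int(\zeta-z)^{-1}d\nu(\zeta)$ and
\[
\mathcal N\nu(z):=\sup_{r>0}\Big|\int_{|\zeta-z|>r}\frac{d\nu(\zeta)}{\zeta-z}\Big|
+\sup_{r>0}\frac{|\nu|(B(z,r))}r .
\]
The function $\mathcal N\nu$ is lower semicontinuous, and it is known that
\begin{equation}\label{cauchy}
\gamma(\{\mathcal N\nu>t\})\ls\|\nu\|/t,\qquad\forall\,t\in(0,\infty).
\end{equation}
For the first term, this is the weak-type estimate for the maximal Cauchy transform with
respect to $\gamma_+$, combined with $\gamma\sim\gamma_+$; see \cite{To03} and
\cite[Chapters 4 and 6]{To14}. For the second term it follows from Vitali's covering lemma
and semiadditivity.

Choose a bounded open set $U\supset E$ with $\gamma(U)\ls\lambda$. By the definition of
$\gamma$, we have $|\int\phi\,dx|\le\gamma(U)\|\mathcal K(\phi\,dx)\|_\infty$ for
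$\phi\in C_c^\infty(U)$. The Hahn--Banach theorem in $C_0(\mathbb C)$ and Fubini's theorem
give a measure $\nu$ with $\|\nu\|\le\gamma(U)$ and $\mathcal K\nu=1$ a.e.\ on $U$.
Applying $\bar\partial$ shows that $\nu$ vanishes on $U$, so $\mathcal K\nu=1$ everywhere
on $U$. Put $\Omega:=\{\mathcal N\nu>\eta\}\supset U$, and let $R$ and $z$ be as before.
The standard size and smoothness estimates for the kernel give
$|\mathcal K(\nu|_{(3R)^c})|\ls\mathcal N\nu(z)\le\eta$ on $R$. For small $\eta$ we thus
have $E\cap R\subset\{\mathcal N(\nu|_{3R})>1/2\}$. By \eqref{cauchy},
$C(\Omega)\ls\lambda$ and $C(E\cap R)\ls|\nu|(3R)$. This proves (C3).
\end{proof}

From now on $C$ is admissible. After increasing $\kappa$, we may and do assume that the
set $\bigcup_i3R_i$ in (C3) is bounded. Indeed, discard the cubes which miss $E$; if a
remaining cube has $\ell(R_i)>\diam E$, replace the whole cover by $\{3R_i\}$. Note also
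that $E$ lies in the interior of $\bigcup_i3R_i$.

\subsection{A Decomposition and the Unweighted Maximal Theorem}

For $\tau\in\{1/3,2/3\}^n$, consider the dyadic lattice
\[
\cd^\tau:=\left\{2^{-k}\big((0,1]^n+j+(-1)^k\tau\big):\ k\in\zz,\ j\in\zz^n\right\}.
\]
In each of these lattices, every bounded set lies in a single cube. By the one-third trick,
every cube $Q$ lies in some $Q'\in\bigcup_\tau\cd^\tau$ with $\ell(Q')\le6\ell(Q)$, and
then $\av fQ\ls\av f{Q'}$ by (C1). For a cube $P$, put
$\md_Pf:=\sup_{Q\in\cd(P)}\av fQ\one_Q$.

\begin{lem}\label{lem-loc}
Let $u$ be a weight and $p\in[1,\infty)$. Let $\Phi(g)$ denote either $\int g^pu\,dC$ or
$\sup_{t>0}t^pu_C(\{g>t\})$. Then $\Phi(\cm_Cf)\ls\sup_P\Phi(\md_Pf)$. The same holds if
Lebesgue averages are used in both maximal operators.
\end{lem}

\begin{proof}
Assume that $A:=\sup_P\Phi(\md_Pf)$ is finite, and fix a cube $T$. Every cube $P\supset T$
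satisfies $\av fP^p\,u_C(T)\le A$, and $u_C(T)>0$. So, among the cubes of $\cd^\tau$
containing $T$, we can choose one, $P_\tau$, whose average is at least half the supremum of
their averages. A cube of $\cd^\tau$ which meets $T$ either lies in $P_\tau$ or contains
it. Hence $\cm_Cf\ls\max_\tau\md_{P_\tau}f$ on $T$, and $\Phi(\one_T\cm_Cf)\ls A$. Now let
$T$ increase to $\rn$, and use (C2) and monotone convergence in the definition of the
Choquet integral.
\end{proof}

The next lemma takes the place of the packing condition.

\begin{lem}[Decomposition]\label{lem-dec}
Let $P$ be a cube, and let $h\ge0$ satisfy $\int_Ph\,dC<\infty$. There are numbers
$a_Q\in[0,\infty)$ and sets $A_Q\subset Q$, indexed by $Q\in\cd(P)$, such that, with
\[
Z_Q:=\bigcup_{R\in\cd(Q)}A_R\quad\text{and}\quad
m(Q):=\sum_{R\in\cd(Q)}\int_{A_R}h\,dC,
\]
we have $h\le a_Q$ q.e.\ on $Q\setminus Z_Q$, and
\begin{equation}\label{dec1}
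\int\sup_{Q\in\cd(P)}a_Q\one_Q\,dC+m(P)\ls\int_Ph\,dC .
\end{equation}
In particular,
\begin{equation}\label{dec2}
\int_Qh\,dC\le a_QC(Q)+m(Q),\qquad\forall\,Q\in\cd(P).
\end{equation}
\end{lem}

\begin{proof}
Let $G_k:=\{x\in P:2^{k-1}<h(x)\le2^k\}$, so that $\sum_k2^kC(G_k)\ls\int_Ph\,dC$. If
$C(G_k)=0$, put $\mathcal R_k:=\emptyset$. Otherwise apply (C3) to $G_k$ with
$\lambda=2C(G_k)$. Replace each $R_i$ by those cubes of $\cd(P)$ which meet it and have the
largest possible side length not exceeding $\ell(R_i)$. There are at most $3^n$ of them,
they cover $R_i\cap P$, and they lie in $3R_i$. Let $\mathcal R_k$ consist of the maximal
cubes among all those so obtained, and let $\Omega_k\supset G_k$ be their union. Each
$R_i$ meets at most $3^n$ members of $\mathcal R_k$. Therefore
\[
C(\Omega_k)+\sum_{R\in\mathcal R_k}C(G_k\cap R)\ls C(G_k).
\]
Define
\[
a_Q:=\sup\{2^k:\ Q\text{ lies in a member of }\mathcal R_k\},\qquad
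A_Q:=\bigcup_{k:\,Q\in\mathcal R_k}(G_k\cap Q).
\]
Then $\sup_Qa_Q\one_Q\le\sup_k2^k\one_{\Omega_k}$, and \eqref{sup} gives \eqref{dec1}. In
particular, each $a_Q$ is finite. Quasi-every $x\in Q$ with $h(x)>0$ lies in $G_k\cap R$
for some $k$ and some $R\in\mathcal R_k$. If $R\subset Q$, then $x\in Z_Q$. Otherwise
$Q\subset R$, and $h(x)\le2^k\le a_Q$.
\end{proof}

Observe that $\sum_Qm(Q)\le m(P)$ whenever the cubes $Q\in\cd(P)$ in the sum are disjoint.
This gives a short proof of the unweighted theorem, which is due to \cite{COS} for
Hausdorff contents and Riesz capacities.

\begin{cor}\label{cor-unw}
We have $C(\{\cm_Cf>t\})\ls t^{-1}\int|f|\,dC$ for $t>0$, and
$\int(\cm_Cf)^q\,dC\ls\int|f|^q\,dC$ for $q\in(1,\infty)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem-dec} to $h=|f|$. By \eqref{dec2}, the set $\{\md_Pf>2t\}$ is covered
by $\{\sup_Qa_Q\one_Q>t\}$ together with the maximal cubes satisfying $m(Q)>tC(Q)$. The
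first estimate follows from \eqref{dec1} and Lemma \ref{lem-loc}. Next, \eqref{sup} gives
$\cm_Cf\le t+\cm_C(f\one_{\{|f|>t\}})$, so that
\[
C(\{\cm_Cf>2t\})\ls C(\{|f|>t\})+\frac1t\int_t^\infty C(\{|f|>\lambda\})\,d\lambda .
\]
Multiply by $t^{q-1}$ and integrate to get the second estimate.
\end{proof}

For a bounded set $E$, let $E^*$ be the union of the interiors of the cubes $20Q$ with
$Q\subset E$. This is a bounded open set on which $\cm_C\one_E\ge\kappa^{-5}$. Hence
\begin{equation}\label{star}
C(E^*)\ls C(E).
\end{equation}

\begin{lem}\label{lem-layer}
Let a function $\phi_Q\ge0$ be given for each cube $Q$, and suppose that
$\int\sup_{Q\subset U}\phi_Q\,dC\le A\,C(U)$ for all bounded open sets $U$. Let $\cf$ be a
family of cubes with bounded union, and let $b_Q\in[0,\infty)$. Then, with an implicit
constant depending only on $n$ and $\kappa$,
\[
\int\sup_{Q\in\cf}b_Q\phi_Q\,dC\ls A\int\sup_{Q\in\cf}b_Q\one_Q\,dC .
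\]
\end{lem}

\begin{proof}
Let $E_k$ be the union of the cubes $Q\in\cf$ with $2^{k-1}<b_Q\le2^k$. By \eqref{sup} and
\eqref{star}, the left side is at most $A\sum_k2^kC(E_k^*)\ls A\sum_k2^kC(E_k)$. It remains
to note that $\sup_Qb_Q\one_Q>2^{k-1}$ on $E_k$.
\end{proof}

\subsection{A Substitute for the Carleson Embedding Theorem}

We now prove the central estimate. The averages are taken with respect to a second
capacity $B$. It will be $C$ itself in Section \ref{s3}, and Lebesgue measure in Section
\ref{s5}.

\begin{prop}\label{prop-key}
Let $p\in(1,\infty)$, let $u,v$ be weights, and let $B$ be a capacity with
$0<B(Q)<\infty$ for all cubes $Q$. Let $f\ge0$, and let $\Sigma(Q)\in(0,\infty)$ be numbers
such that
\begin{equation}\label{key0}
\int_Ef\,dB\le\Sigma(Q)^{1/p'}\Big(\int_Ef^pv\,dC\Big)^{1/p}
\quad\text{whenever }E\subset Q .
\end{equation}
Suppose that, for all cubes $S$ and all bounded open sets $U$,
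\begin{align}
\int\sup_{Q\in\cd(S)}\Big(\frac{\Sigma(Q)}{B(Q)}\Big)^p\one_Q\,u\,dC
&\le A\,\Sigma(S),\label{key1}\\
\int\sup_{Q\subset U}\Big(\frac1{B(Q)}\int_Qv^{-1/p}\,dB\Big)^p\one_Q\,u\,dC
&\le A\,C(U).\label{key2}
\end{align}
Then, for every cube $P$,
\[
\int\sup_{Q\in\cd(P)}\Big(\frac1{B(Q)}\int_Qf\,dB\Big)^p\one_Q\,u\,dC
\le K(n,p,\kappa)\,A\int_Pf^pv\,dC .
\]
If $f$ and $v$ are Lebesgue measurable, \eqref{key0} is needed only for measurable $E$.
\end{prop}

\begin{proof}
We may assume that the right side is finite. Apply Lemma \ref{lem-dec} to $h:=f^pv$. The
sets to which we shall apply \eqref{key0} are formed by countably many operations from
cubes and level sets of $h$, which explains the last assertion. Put
\[
F(Q):=\int_{Z_Q}f\,dB,\qquad t_Q:=\frac{F(Q)}{\Sigma(Q)} .
\]
By \eqref{key0}, $t_Q^p\Sigma(Q)\le m(Q)$. Let $\cs_0:=\{P\}$. Given $\cs_j$, let
$\cs_{j+1}$ consist of the maximal cubes $Q\in\cd(S)$ with $t_Q>2t_S$, for all
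$S\in\cs_j$. Set $\cs:=\bigcup_j\cs_j$.

\emph{Step 1.} We claim that
\begin{equation}\label{stop}
\sum_{S\in\cs}t_S^p\,\Sigma(S)\le c_p^p\,m(P),\qquad c_p:=(1-2^{1-p})^{-1}.
\end{equation}
Fix $N$, and put $\mathcal T:=\cs_0\cup\dots\cup\cs_N$ and
$X:=\sum_{S\in\mathcal T}t_S^p\Sigma(S)$. Each $\cs_j$ is a disjoint family, so
$X\le(N+1)m(P)<\infty$. For $R\in\cd(P)$, let $\pi(R)$ be the smallest member of
$\mathcal T$ containing $R$. For $T\in\mathcal T$, put
\[
Y_T:=\bigcup_{\pi(R)=T}A_R,\qquad e_T:=\sum_{\pi(R)=T}\int_{A_R}h\,dC .
\]
Then $\sum_Te_T=m(P)$. If $S\in\mathcal T$, then $Z_S$ is the union of the sets $Y_T$ with
$T\in\mathcal T$ and $T\subset S$. Subadditivity and \eqref{key0}, applied to
$Y_T\subset T$, give
\[
F(S)\le\sum_{T\in\mathcal T,\,T\subset S}\Sigma(T)^{1/p'}e_T^{1/p}.
\]
The numbers $t_S$ at least double along a decreasing chain in $\mathcal T$. Consequently,
\begin{align*}
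X=\sum_{S\in\mathcal T}t_S^{p-1}F(S)
&\le\sum_{T\in\mathcal T}\Sigma(T)^{1/p'}e_T^{1/p}
\sum_{S\in\mathcal T,\,S\supset T}t_S^{p-1}\\
&\le c_p\sum_{T\in\mathcal T}\big(t_T^p\Sigma(T)\big)^{1/p'}e_T^{1/p}
\le c_pX^{1/p'}m(P)^{1/p}.
\end{align*}
Thus $X\le c_p^pm(P)$, and \eqref{stop} follows as $N\to\infty$.

\emph{Step 2.} Let $Q\in\cd(P)$, and let $S$ be the smallest member of $\cs$ containing
$Q$, so that $t_Q\le2t_S$. On $Q\setminus Z_Q$ we have $f\le a_Q^{1/p}v^{-1/p}$ outside a
$C$-null set, and by \eqref{key0} that set contributes nothing to $\int f\,dB$. Hence
\[
\frac1{B(Q)}\int_Qf\,dB\le\frac{a_Q^{1/p}}{B(Q)}\int_Qv^{-1/p}\,dB
+2t_S\frac{\Sigma(Q)}{B(Q)} .
\]
Raise this to the power $p$, multiply by $u\one_Q$, take the supremum over $Q$ and
integrate. By \eqref{key2} and Lemma \ref{lem-layer}, the first term contributes at most a
constant times $A\int\sup_Qa_Q\one_Q\,dC$. By \eqref{sup} and \eqref{key1}, the second
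contributes at most a constant times $A\sum_{S\in\cs}t_S^p\Sigma(S)$. Now \eqref{stop} and
\eqref{dec1} complete the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm-main}, \ref{thm-two} and \ref{thm-weak}}\label{s3}

We begin with the two-weight theorem.

\begin{proof}[Proof of Theorem \ref{thm-two}]
Assume (i), and let $\sigma_N:=\min\{\sigma,N\}$. Since $\sigma_N^pv\le\sigma_N$, the
choice $f=\sigma_N\one_Q$ gives $\av{\sigma_N}Q^{p-1}u_C(Q)\le K\,C(Q)$. By the definition
of the Choquet integral, $\av{\sigma_N}Q\to\av\sigma Q$. Hence $\sigma_C(Q)<\infty$. Now
$f=\sigma\one_Q$ gives \eqref{T1}, and $f=v^{-1/p}\one_U$ gives \eqref{T2}.

Assume (ii). Take $B:=C$ and $\Sigma(Q):=2^{p'}\sigma_C(Q)$ in Proposition \ref{prop-key}.
Then \eqref{key0} is H\"older's inequality, while \eqref{key1} and \eqref{key2} follow from
\eqref{T1} and \eqref{T2}. The proposition and Lemma \ref{lem-loc} yield (i), with the
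stated control of the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $\sigma:=w^{-1/(p-1)}$. By Theorem \ref{thm-two}, (ii) is equivalent to \eqref{T1} and
\eqref{T2} with $u=v=w$. Each of (i) and (ii) implies that $w\in\cu_p(C)$. For (i), take
$U=Q^*$ in \eqref{Ap}; for (ii), use \eqref{T1}. By \eqref{jensen}, we may therefore assume
throughout that
\begin{equation}\label{equiv}
\av\sigma Q^{p-1}\sim\av{w^{-1/p}}Q^p=\av{\sigma^{1/p'}}Q^p\qquad\text{for all cubes }Q.
\end{equation}
Under \eqref{equiv}, conditions \eqref{Ap} and \eqref{T2} are equivalent. It only remains to
derive \eqref{T1} from (i). Fix a cube $S$, and apply Lemma \ref{lem-layer} to the cubes
$Q\subset S$, with $\phi_Q:=\av\sigma Q^{p-1}w\one_Q$ and $b_Q:=\av\sigma Q$. Together with
\eqref{equiv} and Corollary \ref{cor-unw}, this gives
\[
\int_S(\cm_{C,S}\sigma)^pw\,dC\ls\int\cm_{C,S}\sigma\,dC
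\ls\int\big[\cm_C(\sigma^{1/p'}\one_S)\big]^{p'}dC\ls\sigma_C(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
We first check that $w\in\cu_p(C)$ is equivalent to
\begin{equation}\label{avg}
\av fQ^p\,w_C(Q)\ls\int_Q|f|^pw\,dC\qquad\text{for all $f$ and all cubes $Q$}.
\end{equation}
The condition on cubes implies \eqref{avg} by H\"older's inequality if $p>1$, and directly
if $p=1$. For the converse with $p>1$, take $f=\min\{w^{-1/(p-1)},N\}$ and let
$N\to\infty$. For $p=1$, take $f=\one_{\{w<\lambda\}}$. This gives $\av wQ\ls\lambda$
whenever $C(Q\cap\{w<\lambda\})>0$, so $\av wQ\ls w$ q.e.\ on $Q$. Using this for the
countably many cubes of the lattices $\cd^\tau$, we obtain $\cm_Cw\ls w$ q.e.

Suppose that \eqref{weak} holds. Applying it to $f\one_Q$ gives \eqref{avg}. Given $\cf$,
let $E$ be its union, and assume that $\lambda:=\sup_{Q\in\cf}\av wQ$ is finite. Let $f$ be
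the indicator of $E\cap\{w\le3\lambda\}$. By Chebyshev's inequality and subadditivity,
$\av fQ\ge2/3$ for $Q\in\cf$. So \eqref{weak} with $t=1/2$ gives
$w_C(E)\ls\lambda C(E)$, which is \eqref{union}.

Conversely, assume \eqref{avg} and \eqref{union}. By homogeneity and Lemma \ref{lem-loc},
it is enough to prove $w_C(\{\md_Pf>1\})\ls\int_Ph\,dC$, where $h:=|f|^pw$. Apply Lemma
\ref{lem-dec} to $h$. By \eqref{avg} and \eqref{dec2}, each maximal cube $Q\in\cd(P)$ with
$\av fQ>1$ satisfies
\[
w_C(Q)\ls a_QC(Q)+m(Q).
\]
The maximal cubes with $m(Q)\ge a_QC(Q)$ have $\sum w_C(Q)\ls m(P)$. The others have
$\av wQ\ls a_Q$. Let $E_k$ be the union of those among the latter for which
$2^{k-1}<a_Q\le2^k$. By \eqref{union},
\[
\sum_kw_C(E_k)\ls\sum_k2^kC(E_k)\ls\int\sup_Qa_Q\one_Q\,dC .
\]
The required bound now follows from \eqref{dec1}.
\end{proof}

\section{Proofs of Theorems \ref{thm-rh} and \ref{thm-rigid} and Proposition
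\ref{prop-fail}}\label{s4}

The reverse H\"older inequality comes from applying \eqref{Ap} a second time, to a
neighborhood of a level set of its own integrand.

\begin{proof}[Proof of Theorem \ref{thm-rh}]
Let $\sigma:=w^{-1/(p-1)}$ and $N_U:=(\cm_{C,U}\sigma)^{p-1}w$. Fix a bounded open set $U$
and $t\ge1$, and put $E:=\{N_U>t\}\subset U$. We claim that
\begin{equation}\label{gehring}
\int_EN_U\,dC\le K_0\,t\,C(E),
\end{equation}
with $K_0$ independent of $U$ and $t$. We may assume that $C(E)>0$. Take the cubes $R_i$
given by (C3) with $\lambda=2C(E)$, and set
\[
G:=U\cap\Big(\bigcup_i3R_i\cup\{\cm_C\one_E>1/2\}\Big).
\]
Then $E$ lies in the interior of $G$, and $C(G^*)\ls C(G)\ls C(E)$.

Let $x\in E$ and $x\in Q\subset U$. Let $R$ be the largest cube in $\cd(Q)$ with
$x\in R\subset G$. If $R=Q$, then $\av\sigma Q\le\cm_{C,G^*}\sigma(x)$. Otherwise the
parent $\widehat R$ of $R$ lies in $Q\cap G^*$ but not in $G$. Thus
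$\av{\one_E}{\widehat R}\le1/2$, and so $C(\widehat R\setminus E)\ge C(\widehat R)/2$. For
$y\in\widehat R\setminus E$ we have $\av\sigma Q^{p-1}w(y)\le t$, that is,
$\sigma(y)\ge t^{-1/(p-1)}\av\sigma Q$. Therefore
\[
\av\sigma Q\le2t^{1/(p-1)}\av\sigma{\widehat R}\le2t^{1/(p-1)}\cm_{C,G^*}\sigma(x).
\]
The two cases together give $N_U\le2^{p-1}tN_{G^*}$ on $E$. Applying \eqref{Ap} to $G^*$
proves \eqref{gehring}.

Let $\psi(t):=\int_t^\infty C(\{N_U>\lambda\})\,d\lambda$. Then $\psi(1)\ls C(U)$, and
\eqref{gehring} gives $\psi(t)\le-K_0t\psi'(t)$ for almost every $t\ge1$. Hence
\[
t\,C(\{N_U>2t\})\le\psi(t)\ls t^{-1/K_0}C(U),\qquad t\ge1 .
\]
For $1<r<1+1/K_0$, it follows that
\begin{equation}\label{Nr}
\int_UN_U^r\,dC\ls C(U).
\end{equation}
Taking $U=Q^*$ and using \eqref{jensen}, we get
$\av{w^r}Q\ls\av\sigma Q^{-r(p-1)}\ls\av wQ^r$. In particular, $w^r$ is a weight. Finally,
for $q:=1+r(p-1)$ we have $(w^r)^{-1/(q-1)}=\sigma$, so \eqref{Nr} says that
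$w^r\in\ca_q(C)$.
\end{proof}

We need three simple facts for the rigidity theorem. The first is that
\begin{equation}\label{A1dual}
\omega\in\cu_1(C)\quad\Longrightarrow\quad\omega^{1-q}\in\ca_q(C),
\qquad\forall\,q\in(1,\infty).
\end{equation}
Indeed, $\omega^{1-q}$ is q.e.\ bounded on each cube, and
$(\cm_C\omega)^{q-1}\omega^{1-q}$ is q.e.\ bounded on $\rn$. The other two are as follows.

\begin{lem}\label{lem-two}
\begin{enumerate}
\item[\rm(i)] Let $\mu$ be a finite Borel measure and $t>0$. If each point of a bounded set
$E$ lies in a cube $Q$ with $\mu(Q)\ge tC(Q)$, then $H_C(E)\ls\|\mu\|/t$.
\item[\rm(ii)] There is $K_1\ge1$ such that, for every set $G$ and every cube $Q$, the
function $\omega_G:=(\cm_C\one_G)^{1/2}$ satisfies
\[
\av{\omega_G}Q\le K_1\sup_{Q'\supset Q}\av{\one_G}{Q'}^{1/2}\le K_1\inf_Q\omega_G .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) If one of these cubes has $\ell(Q)>\diam E$, then $E\subset3Q$. Otherwise, Vitali's
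lemma selects disjoint cubes whose fivefold dilates cover $E$. In both cases (C1) gives the
bound.

(ii) Let $\beta:=\sup_{Q'\supset Q}\av{\one_G}{Q'}$. A cube $Q''$ meeting $Q$ satisfies
$Q''\subset3Q$ or $Q\subset3Q''$. Hence $\cm_C\one_G\ls\beta+\cm_C\one_{G\cap3Q}$ on $Q$.
Since $C(G\cap3Q)\ls\beta C(Q)$, the first inequality follows from Corollary \ref{cor-unw}
and \eqref{kolm}. The second is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
We saw in Section \ref{s3} that $\ca_q(C)\subset\cu_q(C)$ for $q\in(1,\infty)$. Since
$w\in\cu_{p'}(C)$ implies $w^{1-p}\in\cu_p(C)$, (ii) implies (iii). By \eqref{A1dual} with
$q=p'$, (iii) implies (iv).

\smallskip
\emph{{\rm(i)}$\Longrightarrow${\rm(ii)}.} Let $w\in\cu_p(C)$ and $\sigma:=w^{-1/(p-1)}$.
For a cube $P$ and a set $E\subset P$, define $H^P(E)$ in the same way as $H_C(E)$, but
with covers taken from $\cd(P)$. Replacing cubes by dyadic ones as in Lemma \ref{lem-dec},
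we see that $C(E)\le H^P(E)\ls H_C(E)\ls C(E)$.

Call $S\in\cd(P)$ \emph{full} for $E$ if $H^P(E\cap S)=C(S)$. Every cube of $\cd(P)$
contained in $E$ is full. If $S$ is not full, then nearly optimal covers of $E\cap S$ use
no cube containing $S$. In that case $H^P(E\cap S)$ is the sum of $H^P(E\cap S')$ over the
children $S'$ of $S$. By induction on the generations, the maximal full cubes $S$ satisfy
\begin{equation}\label{full}
\sum_SC(S)\le H^P(E)\ls C(E),\qquad\text{and also}\qquad C(S)\ls C(E\cap S).
\end{equation}

First take $E=E_\lambda:=\{\md_P\sigma>\lambda\}$. Each $Q\in\cd(P)$ with
$\av\sigma Q>\lambda$ is full. Hence $\cm_C(\sigma\one_S)>\lambda$ on $E_\lambda\cap S$ for
every maximal full cube $S$. By \eqref{full} and Corollary \ref{cor-unw}, we get
$\av\sigma S\gs\lambda$, and so $\av wS\ls\lambda^{1-p}$. Summing over $S$,
\[
\lambda^{p-1}w_C(E_\lambda)\ls C(E_\lambda)\ls\sigma_C(P)/\lambda .
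\]
Use this with $\lambda_k:=2^{k-1}\av\sigma P$, $k\ge0$. Since $E_{\lambda_0}=P$ and
$\md_P\sigma<\infty$ q.e., we obtain
\begin{equation}\label{onecube}
\int_P(\md_P\sigma)^{p-1}w\,dC\le\sum_{k\ge0}\lambda_{k+1}^{p-1}w_C(E_{\lambda_k})\ls C(P)
\qquad\text{for every cube }P.
\end{equation}

Now let $U$ be bounded and open. For each $\tau$, choose $P\in\cd^\tau$ containing $U^*$,
and let $\cf_\tau$ be the family of maximal full cubes for $E=U^*$. If $Q\subset U$, the
cube $Q'$ given by the one-third trick lies in $U^*$, and hence in a member of the
corresponding family $\cf_\tau$. Thus
$\cm_{C,U}\sigma\ls\max_\tau\sup_{S\in\cf_\tau}\md_S\sigma$. By \eqref{onecube},
\eqref{full} and \eqref{star},
\[
\int_U(\cm_{C,U}\sigma)^{p-1}w\,dC\ls\sum_\tau\sum_{S\in\cf_\tau}C(S)\ls C(U).
\]

\emph{{\rm(iv)}$\Longrightarrow${\rm(i)}.} We proceed in three steps.

\emph{Step 1.} For each nonempty bounded open set $G$, fix a cover $\{R_i\}$ as in (C3)
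with $\lambda=2C(G)$. Put $\Omega_G:=\bigcup_i3R_i$, and let $\mu_G$ be the sum of the
point masses $C(G\cap R_i)$ placed at the centers $x_{R_i}$. For $\ep>0$, let
\[
G[\ep]:=\{x\in G:\ \mu_G(Q)\le\ep\,C(Q)\text{ for all cubes }Q\ni x\}.
\]
By Lemma \ref{lem-two}(i),
\begin{equation}\label{thick}
H_C(G\setminus G[\ep])\ls C(G)/\ep .
\end{equation}
Given $x\in G[\ep]$, take the largest cube of a fixed lattice $\cd^\tau$ which contains $x$
and lies in $\Omega_G$, and let $Q_x$ be its parent. A cube $Q\supset Q_x$ is not contained
in $\Omega_G$. So every $R_i$ meeting $Q$ is smaller than $Q$, and lies in $3Q$. Hence
$C(G\cap Q)\le\mu_G(3Q)\ls\ep\,C(Q)$. By Lemma \ref{lem-two}(ii),
\begin{equation}\label{thin}
x\in Q_x\subset\Omega_G^*,\qquad\av{\omega_G}{Q_x}\ls\ep^{1/2},\qquad\omega_G(x)=1 .
\end{equation}

\emph{Step 2.} We claim that $\sup_GC(G[\ep])/C(G)\to0$ as $\ep\to0$. Suppose not. The
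sets $G[\ep]$ increase with $\ep$, so there are $\eta>0$ and sets $G_j$, $j\ge1$, with
\[
C(G_j[\ep_j])\ge\eta\,C(G_j),\qquad\ep_j:=\exp(-4^j).
\]
Let $\omega_j$ be the multiple of $\omega_{G_j}$ whose average over the unit cube is $1$,
and put
\[
w:=\prod_{j\ge1}\omega_j^{2^{-j}},\qquad\pi_Q:=\prod_{j\ge1}\av{\omega_j}Q^{2^{-j}} .
\]
For a fixed cube $Q$, apply Lemma \ref{lem-two}(ii) to a cube containing both $Q$ and the
unit cube. This shows that $\inf_Q\omega_j$ and $\av{\omega_j}Q$ lie between two positive
constants independent of $j$. So the first product converges in $(0,\infty]$, and the
second in $(0,\infty)$.

Write $b_j:=\omega_j/\av{\omega_j}Q$. Since $\sum_j2^{-j}=1$ and $\sum_jj2^{-j}=2$,
\[
\frac w{\pi_Q}=4\prod_j(2^{-j}b_j)^{2^{-j}}\le4\sup_j2^{-j}b_j .
\]
Thus $\av wQ\le4\pi_Q$ by \eqref{sup}. Also $K_1b_i\ge1$ on $Q$ for every $i$. Therefore
\begin{equation}\label{prod}
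\frac{w(x)}{\av wQ}\ge\frac{(K_1b_j(x))^{2^{-j}}}{4K_1}\ge\frac1{4K_1},
\qquad\forall\,x\in Q,\ j\ge1 .
\end{equation}
In particular $w\in\cu_1(C)$, and so $w\in\ca_p(C)$ by (iv). On the other hand,
\eqref{jensen}, \eqref{prod} and \eqref{thin} give, for $x\in G_j[\ep_j]$,
\[
w(x)\av{w^{-1/(p-1)}}{Q_x}^{p-1}\gs\frac{w(x)}{\av w{Q_x}}
\gs\ep_j^{-2^{-j-1}}=\exp(2^{j-1}).
\]
Take $U=\Omega_{G_j}^*$ in \eqref{Ap}. As $C(U)\ls C(G_j)$, we find
$[w]_{\ca_p(C)}\gs\eta\exp(2^{j-1})$ for all $j$. This contradiction proves the claim.

\emph{Step 3.} By Step 2 and (C3), we can fix $\ep$ so that every set $G[\ep]$ lies in a
bounded open set of capacity at most $C(G)/2$. Iterate this, starting from a given $G$, and
use \eqref{thick} at each stage. We obtain cubes $Q_i$ with $\sum_iC(Q_i)\ls C(G)$ which
cover $G$ up to a $C$-null set.

Let $\mu$ be the sum of the point masses $C(Q_i)$ placed at the points $x_{Q_i}$. Let
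$x\in Q\subset G$. If some $Q_i$ meeting $Q$ has $\ell(Q_i)\ge\ell(Q)$, then $x\in3Q_i$ and
$\mu(3Q_i)\ge C(Q_i)$. Otherwise $\mu(3Q)\ge C(Q)$ by subadditivity. Lemma
\ref{lem-two}(i) now gives $H_C(G)\ls\|\mu\|\ls C(G)$. Finally, by (C3), a bounded set $E$
with $C(E)<\lambda$ lies in a bounded open set of capacity at most $\kappa\lambda$. This
proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-fail}]
The capacity $C$ is translation invariant and homogeneous of degree $d\in(0,n)$. Here
$d=n-\alpha s$ in the Riesz case, while $n=2$ and $d=1$ for analytic capacity. For
$\rho\in(0,1/2)$, let $F_\rho\subset[0,1]^n$ be the product of $n$ copies of the symmetric
Cantor set with ratio $\rho$. Put $\rho_0:=2^{-n/d}$. It is classical that
$C(F_{\rho_0})=0$, and that $C(F_\rho)>0$ for $\rho>\rho_0$; see \cite[Chapter 5]{AH} and
\cite{Ga,To14}.

By (C3), $F_{\rho_0}$ has neighborhoods of arbitrarily small capacity. Each of them
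contains $F_\rho$ when $\rho$ is close to $\rho_0$. Hence $C(F_\rho)\to0$ as
$\rho\downarrow\rho_0$. A cube $Q$ with $\rho^{k+1}<\ell(Q)\le\rho^k$, $k\ge0$, meets at
most $2^n$ of the pieces of generation $k$ of $F_\rho$, and each piece has capacity
$\rho^{kd}C(F_\rho)$. For $\ell(Q)>1$ we simply use $C(F_\rho\cap Q)\le C(F_\rho)$. Thus
\[
0<\eta(\rho):=\sup_Q\av{\one_{F_\rho}}Q\ls C(F_\rho),\qquad\rho\in(\rho_0,1/2).
\]
Choose $\rho_j>\rho_0$ with $\eta_j:=\eta(\rho_j)\le2^{-j^2}$, and define
\[
\omega:=\max\Big\{1,\ \sup_{j\ge1}2^{-j}\eta_j^{-1}\one_{F_{\rho_j}}\Big\}.
\]
By \eqref{sup}, $\av\omega Q\le2$ for all $Q$. So $\omega\in\cu_1(C)$.

By (C3), $F_{\rho_j}$ is covered by a family of cubes whose union has capacity at most
$2\kappa C(F_{\rho_j})$. For this family, \eqref{union} with $w=\omega$ would force
$2^{-j}\eta_j^{-1}\ls1$, which is false for large $j$. Theorem \ref{thm-weak} now gives
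(i).

Next, $w:=\omega^{1-p}$ belongs to $\ca_p(C)$ by \eqref{A1dual}, and $\av wQ\gs1$ by
\eqref{jensen}. If $1<q<p$, then $w^{-1/(q-1)}=\omega^r$ with $r>1$, and
\[
\sup_Q\av{\omega^r}Q\ge\sup_j2^{-jr}\eta_j^{1-r}=\infty .
\]
Hence $w\notin\cu_q(C)$. Since $\ca_q(C)\subset\cu_q(C)$, this proves (ii).
\end{proof}

\section{Applications}\label{s5}

\subsection{A Pointwise Characterization by Potentials}

In this subsection $\delta\in(0,n)$, and $C$ is the Riesz capacity with $s=2$ and
$\alpha=(n-\delta)/2$. Up to a constant, it is the classical outer capacity associated
with the potentials $V^\mu(x):=\int|x-y|^{-\delta}d\mu(y)$ of positive measures. We use
three standard facts; see \cite[Chapter II]{La} or \cite[Chapter 2]{AH}.
\begin{enumerate}
\item[(P1)] If $\nu$ is a finite measure carried by a bounded open set $\Omega$, then
$\|\nu\|^2\ls C(\Omega)\int V^\nu d\nu$.
\item[(P2)] $C(\{V^\nu>t\})\ls\|\nu\|/t$ for all $t>0$.
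\item[(P3)] If $C(E)<\infty$, there is a measure $\nu$ with $\|\nu\|\ls C(E)$ such that
$V^\nu\ge1$ q.e.\ on $E$ and $V^\nu\ls1$ on $\rn$.
\end{enumerate}

\begin{thm}\label{thm-pot}
Let $p\in(1,\infty)$ and let $w$ be a weight. Then \eqref{strong} holds if and only if
there are $\theta\in(0,1)$, a constant $K$ and a positive measure $\mu\ne0$ with
$V^\mu\not\equiv\infty$ such that, for quasi-every $x$ and every cube $Q\ni x$,
\begin{equation}\label{pot}
w(x)\,\av{w^{-1/(p-1)}}Q^{p-1}\le K\left(\frac{V^\mu(x)}{\inf_QV^\mu}\right)^\theta .
\end{equation}
\end{thm}

For Newtonian capacity, where $\delta=n-2$, the weighted inequality is thus always
certified by a single positive superharmonic function.

\begin{proof}
By Theorem \ref{thm-main}, we have to compare \eqref{pot} with \eqref{Ap}. Let $\sigma$ and
$N_U$ be as in the proof of Theorem \ref{thm-rh}, and put
\[
T_Q\mu:=\int\big(\ell(Q)+|y-x_Q|\big)^{-\delta}d\mu(y).
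\]
The Lebesgue average of $|\cdot-y|^{-\delta}$ over $Q$ and its infimum over $Q$ are both
comparable to the integrand. Hence $T_Q\mu\sim\inf_QV^\mu$, and these numbers are finite if
$V^\mu\not\equiv\infty$. Moreover,
\begin{equation}\label{split}
V^\mu\ls T_Q\mu+V^{\mu|_{3Q}}\quad\text{on }Q .
\end{equation}

\emph{Sufficiency.} Let $U$ be bounded and open, let $R$ run over the Whitney cubes of
$\Omega:=U^*$, and put $\nu:=\sum_R(T_R\mu)^{-1}\mu|_{3R}$. If $x\in Q\subset U$ and
$x\in R$, then $\ell(Q)\ls\dist(x,\Omega^c)\sim\ell(R)$, and so $T_Q\mu\gs T_R\mu$. By
\eqref{pot} and \eqref{split}, $N_U\ls(1+V^\nu)^\theta$ q.e.\ on $U$. In view of (P2),
\eqref{kolm} and \eqref{star}, it is enough to show that $\|\nu\|\ls C(\Omega)$.

Fix finitely many Whitney cubes. With sums over these cubes only, put
\[
d\mu':=\sum_R\frac{\mu(3R)}{|R|}\one_R\,dx,\qquad h:=\sum_R(T_R\mu)\one_R,\qquad
d\nu':=h^{-1}d\mu' .
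\]
Let $R,R'$ be Whitney cubes, $x\in R$ and $y\in3R'$. Comparing the distances of $x$ and $y$
to $\Omega^c$ gives $\ell(R)\ls\ell(R')+|x-y|$. Consequently,
\[
\frac1{|R'|}\int_{R'}\frac{dz}{|x-z|^\delta}\ls\big(\ell(R')+|x-y|\big)^{-\delta}
\ls\big(\ell(R)+|y-x_R|\big)^{-\delta}.
\]
Integrate this over $y\in3R'$ with respect to $\mu$, and sum over $R'$. By bounded overlap,
$V^{\mu'}\ls h$ on the chosen cubes. Since $2h(x)^{-1}h(y)^{-1}\le h(x)^{-2}+h(y)^{-2}$,
\[
\int V^{\nu'}d\nu'\le\int h^{-2}V^{\mu'}d\mu'\ls\|\nu'\| .
\]
So (P1) gives $\sum_R\mu(3R)/T_R\mu=\|\nu'\|\ls C(\Omega)$. The finite family was
arbitrary, and hence $\|\nu\|\ls C(\Omega)$.

\emph{Necessity.} Take $r>1$ as in \eqref{Nr}, choose $\theta\in(1/r,1)$, and put
$q:=r\theta>1$. For a measure $\mu$ with $V^\mu\not\equiv\infty$, define
\[
\mathcal L\mu:=\sup_Q\big(\av\sigma Q^{p-1}w\big)^{1/\theta}(T_Q\mu)\one_Q .
\]
By \eqref{Nr} and Lemma \ref{lem-layer},
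\begin{equation}\label{Lq}
\int(\mathcal L\mu)^q\,dC\ls\int(V^\mu)^q\,dC .
\end{equation}
The restriction to bounded families in that lemma is harmless here, because Riesz
capacities are continuous along increasing sequences of sets \cite[Section 2.3]{AH}.

Next, let $g\ge0$ satisfy $\int g^q\,dC<\infty$. Let $\nu_k$ be given by (P3) for
$\{g>2^k\}$, and put $\nu:=\sum_{k\in\zz}2^{k+1}\nu_k$. Then $V^\nu\ge g$ q.e. The terms
with $k\le j$ contribute at most $K_22^j$ to $V^\nu$, for a constant $K_2$. So (P2) gives
\[
C(\{V^\nu>(K_2+1)2^j\})\ls2^{-j}\sum_{k>j}2^kC(\{g>2^k\}).
\]
Multiplying by $2^{jq}$ and summing over $j$, we get $\int(V^\nu)^q\,dC\ls\int g^q\,dC$.

Let $\mu_0\ne0$ be the measure which this construction assigns to the indicator of the
unit cube. Inductively, let $\mu_{j+1}$ be the one it assigns to $\mathcal L\mu_j$. By
\eqref{Lq}, there is $A\ge1$ with $\int(V^{\mu_j})^q\,dC\ls A^{jq}$. Put
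$\mu:=\sum_{j\ge0}(4A)^{-j}\mu_j$. Then $V^\mu\le2\sup_j(2A)^{-j}V^{\mu_j}$, so $V^\mu$ is
finite q.e.\ by \eqref{sup}. Finally,
\[
\mathcal L\mu\le\sum_j(4A)^{-j}\mathcal L\mu_j\le\sum_j(4A)^{-j}V^{\mu_{j+1}}
\le4A\,V^\mu\quad\text{q.e.},
\]
and this is \eqref{pot}.
\end{proof}

\begin{rem}
By \eqref{split}, (P2) and \eqref{kolm}, we have
$\av{(V^\mu)^\theta}Q\ls(\inf_QV^\mu)^\theta$ for $\theta\in(0,1)$. Theorem \ref{thm-pot}
therefore shows that $(V^{\mu_0})^\theta(V^{\mu_1})^{\theta(1-p)}\in\ca_p(C)$ for any two
nonzero measures whose potentials are not identically infinite.
\end{rem}

\subsection{The Ordinary Maximal Operator on Weighted Choquet Spaces}

Let $\cm f(x):=\sup_{Q\ni x}|Q|^{-1}\int_Q|f|\,dy$. Unweighted bounds for $\cm$ on Choquet
spaces are due to Adams \cite{Ad1} and to J.~Orobitg and J.~Verdera \cite{OV} for Hausdorff
content, and to Ooi and N.~C.~Phuc \cite{OP} for Riesz capacities. Versions in which the
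weight is built into the content or the capacity appear in \cite{STW,Oo}. For the
inequality below, with $C=\mathcal H_\infty^\delta$, sufficient conditions were given in
\cite{HZZ}. Proposition \ref{prop-key} leads to a characterization.

\begin{thm}\label{thm-hl}
Let $C$ be admissible, $p\in(1,\infty)$, and let $w$ be a Lebesgue measurable weight. Then
\[
\int_\rn(\cm f)^pw\,dC\le K\int_\rn|f|^pw\,dC
\]
holds for some $K$ and all measurable $f$ if and only if there is a constant $A$ such that
\begin{enumerate}
\item[\rm(a)] $\big(|Q|^{-1}\int_Q|f|\,dx\big)^pw_C(Q)\le A\int_Q|f|^pw\,dC$ for all cubes
$Q$ and all measurable $f$;
\item[\rm(b)] $\int_U[\cm(w^{-1/p}\one_U)]^pw\,dC\le A\,C(U)$ for all bounded open sets
$U$.
\end{enumerate}
\end{thm}

Condition (a) says that the averaging operators over single cubes are uniformly bounded.
It is the usual form of Muckenhoupt's condition in a general function space.

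\begin{proof}
Both conditions are clearly necessary. For the converse, put
$\beta_Q:=(|Q|/w_C(Q))^{1/(p-1)}$, so that $\beta_Q^pw_C(Q)=\beta_Q|Q|$. We apply
Proposition \ref{prop-key} with $u=v=w$, with $B$ equal to Lebesgue outer measure, and with
$\Sigma(Q):=A^{1/(p-1)}\beta_Q|Q|$. Then (a) gives \eqref{key0} for measurable $E$, and (b)
gives \eqref{key2}. By Lemma \ref{lem-loc}, it only remains to check \eqref{key1}.

Let $S$ be a cube, and let $\cf\subset\cd(S)$ be a finite family which admits disjoint
measurable sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$. Put $X:=\sum_{Q\in\cf}\beta_Q|Q|$ and
$f:=\sum_{Q\in\cf}\beta_Q\one_{E_Q}$. Then $\int f\,dx\ge X/2$ and $\int f^pw\,dC\le X$.
So (a), applied on $S$, gives $(X/2)^p\le A(\beta_S|S|)^{p-1}X$. Hence there is
$K_3=K_3(A,p)\ge1$ such that
\begin{equation}\label{sparse}
\sum_{Q\in\cf}\beta_Q|Q|\le K_3\beta_S|S| .
\end{equation}
This bound extends at once to infinite families with the same property.

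Now start from $S$ and, inside each selected cube $Q$, select the maximal dyadic cubes $Q'$
with $\beta_{Q'}>2K_3\beta_Q$. These are disjoint, so \eqref{sparse}, applied on $Q$, shows
that they occupy at most half of the volume of $Q$. Thus \eqref{sparse} applies to the
family $\cf$ of all selected cubes. By \eqref{sup},
\[
\int\sup_{Q\in\cd(S)}\beta_Q^p\one_Q\,w\,dC\le(2K_3)^p\sum_{Q\in\cf}\beta_Q^pw_C(Q)
\ls\beta_S|S| .
\]
This is \eqref{key1}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad1} D.~R.~Adams, A note on Choquet integrals with respect to Hausdorff capacity,
in: Function Spaces and Applications (Lund, 1986), Lecture Notes in Math. 1302, Springer,
1988, 115--124.

\bibitem{Ad2} D.~R.~Adams, Weighted capacity and the Choquet integral, Proc. Amer. Math.
Soc. 102 (1988), 879--887.

\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg, Function Spaces and Potential Theory, Springer,
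1996.

\bibitem{Ai} H.~Aikawa, Quasiadditivity of Riesz capacity, Math. Scand. 69 (1991), 15--30.

\bibitem{BCRS} R.~Basak, Y.-W.~B.~Chen, P.~Roychowdhury and D.~Spector, The capacitary
John--Nirenberg inequality revisited, arXiv:2501.11412.

\bibitem{COS} Y.-W.~B.~Chen, K.~H.~Ooi and D.~Spector, Capacitary maximal inequalities and
applications, arXiv:2305.19046.

\bibitem{CG} M.~Christ and M.~Goldberg, Vector $A_2$ weights and a Hardy--Littlewood
maximal function, Trans. Amer. Math. Soc. 353 (2001), 1995--2002.

\bibitem{CF} R.~R.~Coifman and C.~Fefferman, Weighted norm inequalities for maximal
functions and singular integrals, Studia Math. 51 (1974), 241--250.

\bibitem{CR} R.~R.~Coifman and R.~Rochberg, Another characterization of BMO, Proc. Amer.
Math. Soc. 79 (1980), 249--254.

\bibitem{Ga} J.~Garnett, Positive length but zero analytic capacity, Proc. Amer. Math. Soc.
24 (1970), 696--699.

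\bibitem{Ge} F.~W.~Gehring, The $L^p$-integrability of the partial derivatives of a
quasiconformal mapping, Acta Math. 130 (1973), 265--277.

\bibitem{HZZ} L.~Huang, Y.~Zhang and C.~Zhuo, Hausdorff content $A_p$ weights: weighted
maximal inequalities and fundamental structural properties, arXiv:2509.23839.

\bibitem{HZZ2} L.~Huang, Y.~Zhang and C.~Zhuo, Capacitary Muckenhoupt weight, BMO and BLO
spaces with Hausdorff content, factorization theorems and applications, arXiv:2511.01161.

\bibitem{La} N.~S.~Landkof, Foundations of Modern Potential Theory, Springer, 1972.

\bibitem{Mu} B.~Muckenhoupt, Weighted norm inequalities for the Hardy maximal function,
Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem{Oo} K.~H.~Ooi, On the capacities associated with local Muckenhoupt weights,
arXiv:2404.06810.

\bibitem{OP} K.~H.~Ooi and N.~C.~Phuc, The Hardy--Littlewood maximal function, Choquet
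integrals, and embeddings of Sobolev type, Math. Ann. 382 (2022), 1865--1879.

\bibitem{OV} J.~Orobitg and J.~Verdera, Choquet integrals, Hausdorff content and the
Hardy--Littlewood maximal operator, Bull. London Math. Soc. 30 (1998), 145--150.

\bibitem{Ru} J.~L.~Rubio de Francia, Factorization theory and $A_p$ weights, Amer. J. Math.
106 (1984), 533--547.

\bibitem{STW} H.~Saito, H.~Tanaka and T.~Watanabe, Fractional maximal operators with
weighted Hausdorff content, arXiv:1710.08061.

\bibitem{Sa} E.~T.~Sawyer, A characterization of a two-weight norm inequality for maximal
operators, Studia Math. 75 (1982), 1--11.

\bibitem{To03} X.~Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity,
Acta Math. 190 (2003), 105--149.

\bibitem{To14} X.~Tolsa, Analytic Capacity, the Cauchy Transform, and Non-homogeneous
Calder\'on--Zygmund Theory, Progress in Mathematics 307, Birkh\"auser, 2014.

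\end{thebibliography}

\end{document}
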